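# The extrapolation error of every passive response function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the Stieltjes transform of a positive measure $\sigma$, known to precision $\varepsilon$ on a curve or a frequency band. We determine the uncertainty in $f(z)$ up to constants independent of $\sigma$ and $\varepsilon$, uniformly as $z$ approaches the spectrum. It is given by the classical Weyl-circle formula with $\varepsilon$ added to the diagonal of the Pick operator. For finite-band spectra we deduce that the uncertainty is $O(\varepsilon^\gamma)$, where $\gamma$ is a harmonic measure relative to the true, unknown spectrum, and that this order is attained exactly when Szegő's condition holds. At distance of order $1/\log(1/\varepsilon)$ from the spectrum we find the exact limit of the set of possible values. The power-law conjecture of Grabovsky and Hovsepyan follows as a special case.

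## 1. The problem and the results

Let $A\subset\mathbb R$ be a finite union of disjoint nondegenerate closed intervals, possibly unbounded. Let $\mathcal M(A)$ be the cone of finite positive measures on $A$, and put
$$f_\sigma(z)=\int\frac{d\sigma(t)}{t-z}.$$
Data are taken on a set $K\subset\mathbb C$. We assume throughout:

* $K$ is a finite union of disjoint compact regular analytic Jordan arcs and curves, and is symmetric about $\mathbb R$.
* $A\setminus\partial A$ lies in one component $\Omega$ of $\hat{\mathbb C}\setminus K$, and $\partial\Omega=K$.
* If $K$ contains an endpoint $e$ of $A$, then $\operatorname{dist}(t,K)\ge c|t-e|$ for $t\in A$ near $e$.

Arclength $|d\zeta|$ on $K$ is scaled to have mass 1. For $1\le p\le\infty$, the set of values compatible with the data, and the uncertainty, are
$$\mathcal V_\sigma(z,\varepsilon)=\{f_\tau(z):\tau\in\mathcal M(A),\ \|f_\tau-f_\sigma\|_{L^p(K)}\le\varepsilon\},$$
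$$U_\sigma(z,\varepsilon)=\sup\{|w-f_\sigma(z)|:w\in\mathcal V_\sigma(z,\varepsilon)\}.$$
This setting includes Kramers–Kronig extrapolation from a finite band and the noisy moment problem (Section 6).

### Previous results

For a ball in a linear space of analytic functions, bounds of the form $\varepsilon^\gamma$ go back to the two-constants theorem. For sharp forms see [M, DT, T, GH1, GH2].

Grabovsky and Hovsepyan [GH] studied the worst case over all permittivity functions. They bounded it by Hardy space problems, proved power bounds with different exponents, and conjectured an exact power law. Brown and Grabovsky [BG] found the worst-case exponent for completely monotone functions and noted that the proof for Stieltjes functions remained incomplete. They also posed the *local* problem, for one given function, and solved it exactly for a single exponential.

For finitely many exact data the local problem is classical [Ak, KN, ST]. For example, the moments up to order $2n$ confine $f(z)$ to a Weyl disc of diameter $\lambda_n(z)/|\operatorname{Im}z|$, where $\lambda_n$ is the Christoffel function. For noisy data, uncertainty sets are computed numerically [G, L, AFJOS, MT]. I know of no earlier determination of their size for a general measure.

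### New results

Write $\|q\|$ for the supremum norm on $\Omega$, and define
$$\Lambda_\sigma(z,\varepsilon)=\inf\Big\{\int_{A\cap\Omega}|q|^2d\sigma+\varepsilon\|q\|^2:\ q\in H^\infty(\Omega),\ q(z)=1\Big\}.$$

**Theorem 1 (every measure).** Let $Z\subset(\Omega\cap\mathbb C)\setminus\partial A$ be compact. There are $c,C>0$, depending only on $A,K,Z$, such that
$$c\,\frac{\Lambda_\sigma(z,\varepsilon)}{\operatorname{dist}(z,A)}\le U_\sigma(z,\varepsilon)\le C\,\frac{\Lambda_\sigma(z,\varepsilon)}{\operatorname{dist}(z,A)}$$
for all $\sigma\in\mathcal M(A)$, $\varepsilon>0$, $1\le p\le\infty$ and $z\in Z\setminus A$. If $K\cap A=\emptyset$, then with the same uniformity
$$U_\sigma(z,\varepsilon)\asymp\frac1{\operatorname{dist}(z,A)\,\langle(\mathcal P+\varepsilon)^{-1}k_z,k_z\rangle}.\tag{1}$$
Here $k_z(\zeta)=(z-\zeta)^{-1}$, and $\mathcal P$ is the operator on $L^2(K)$ with the Pick kernel $(f_\sigma(\zeta)-\overline{f_\sigma(\eta)})/(\zeta-\bar\eta)$.

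Thus one linear equation, involving $f_\sigma$ only on $K$, solves the nonlinear problem up to constants.

For compact $E\subset A$, consider harmonic measure of $\Omega\setminus E$ at $z$. Let $\gamma_E(z)$ be its mass on $K$, and let $\mu_z$ be its restriction to $E$. Call $E$ *finite-band* if it is a finite union of nondegenerate intervals. Derivatives of measures refer to absolutely continuous parts.

**Theorem 2 (the rate).** Fix $z\in(\Omega\cap\mathbb C)\setminus A$. Let $\sigma$ be a probability measure on a compact set $E\subset A$. Write $\gamma=\gamma_E(z)$ and $U(\varepsilon)=U_\sigma(z,\varepsilon)$.

**(a)** Let $E$ be finite-band, and put $S=\exp\int\log\frac{d\sigma}{d\mu_z}\,d\mu_z$. With constants independent of $\sigma$,
$$cS\varepsilon^\gamma\le U(\varepsilon)\le C\varepsilon^\gamma\quad(0<\varepsilon\le1),\qquad\limsup_{\varepsilon\to0}\varepsilon^{-\gamma}U(\varepsilon)\le CS.$$
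So $U\asymp\varepsilon^\gamma$ if the Szegő condition $S>0$ holds, and $U=o(\varepsilon^\gamma)$ otherwise.

**(b)** We have $U=\varepsilon^{\gamma+o(1)}$ in each of these cases:

* $E$ is finite-band and $\sigma'>0$ a.e. on $E$;
* $E\subset\Omega$ has zero capacity, so that $\gamma=1$;
* $E\subset\Omega$ and $\sigma$ has the Bernstein–Markov property, meaning that $\max_E|Q|\le e^{o(n)}\|Q\|_{L^2(\sigma)}$ for polynomials of degree at most $n$.

**(c)** If $E\subset\Omega$, then $U=O(\varepsilon)$ if and only if $\sigma$ has finite support.

**(d)** If $E\subset\Omega$ is finite-band, then for a weak-* residual set of $\sigma$ there is no power law: $\log U/\log\varepsilon$ has lower limit $\gamma<1$ and upper limit 1.

The next theorem loses no constants.

**Theorem 3 (exact resolution law).** Let $\sigma$ be supported on a finite-band set $E\subset A$, with $\log\sigma'$ locally integrable in the interior of $E$. The following holds for almost every $x\in E$. Put
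$$f_0=f_\sigma(x+i0),\qquad\kappa=\partial_y\gamma_E(x+iy)|_{y=0+}>0.$$
If $z_\varepsilon=x+(w_0+o(1))/\log(1/\varepsilon)$ with $Y=\operatorname{Im}w_0>0$, then, in the Hausdorff metric,
$$\mathcal V_\sigma(z_\varepsilon,\varepsilon)\longrightarrow\Big\{w:\Big|\frac{w-f_0}{w-\bar f_0}\Big|\le e^{-\kappa Y}\Big\}\qquad(\varepsilon\to0).$$

The quantity $\pi^{-1}\operatorname{Im}f_\tau(x+iy)$ is the spectral density smeared by a Lorentzian of half-width $y$. At $y=Y/\log(1/\varepsilon)$, its possible ratios to the true value therefore fill, in the limit, exactly the interval
$$[\tanh(\kappa Y/2),\ \coth(\kappa Y/2)].$$

Section 6 derives the conjecture of [GH] and the optimality of positive least squares. The finer conjectures of [GH], on eigenvalues and on a log-periodic prefactor, are neither used nor addressed.

Several tools are borrowed. The correction of periods and the combination $\Phi_++\Phi_-$ in Section 4 follow Widom [W]. The competitor in Section 3 is the Friedrichs–Fano model of one level coupled to a continuum [F]. Regularized Christoffel functions appear, for another purpose, in [PBV].

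## 2. Preliminaries

The domain $\Omega$ contains real points, so it is symmetric. Write $F^\#(\zeta)=\overline{F(\bar\zeta)}$ and
$$\hat g(t)=\int_K\frac{g(\zeta)\,|d\zeta|}{t-\zeta}.$$

**Lemma 4.** Let $G\subset\hat{\mathbb C}$ be a domain with complementary components $B_0,\dots,B_n$, none of them a point. Let $h_k$ be the harmonic measure of $\partial B_k$. For every real harmonic $u$ on $G$ there is a zero-free analytic $\Phi$ on $G$ with
$$\log|\Phi|=u-\sum_{k=1}^n\theta_kh_k,\qquad0\le\theta_k\le C_G.$$

*Proof.* The matrix of conjugate periods of $h_1,\dots,h_n$ is nonsingular [Ah, Ch. 6, §5]. So the vectors $\theta$ for which the right side has all conjugate periods in $2\pi\mathbb Z$ form a translate of a fixed lattice of full rank. Every such translate meets a fixed large cube. ∎

**A multiplier.** Let $P(\zeta)=\prod_{e\in\partial A}(\zeta-e)$. If $\Omega$ is bounded, put $b=P$. Otherwise let $J$ map the exterior of one component of $K$ conformally onto the unit disc, with $J(\infty)=0$, and put $b=P\,(JJ^\#)^{1+\deg P}$.

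Then $b=b^\#$, $|b|\ge c$ on $Z$, and $|b(\zeta)|\le C\min(|P(\zeta)|,(1+|\zeta|)^{-2})$ on $\Omega$. Products containing $b$ are set to zero on $A\cap K$. The contact assumption gives, for $t\in A$,
$$|b(t)|\le C|t-\zeta|\quad(\zeta\in K\cup(\mathbb R\setminus A)),\qquad|P(\zeta)|\le C|t-\zeta|\quad(\zeta\in K).\tag{2}$$

**Lemma 5.**

(i) If $r\in H^\infty(\Omega)$, then $br=\hat g$ on $\Omega\cup A$ for some $g$ with $|g|\le C\|r\|\,|P|$.

(ii) If $g\in L^1(K)$, there is $O\in H^\infty(\Omega)$ with $\|O\|\le1$, $\|O\hat g\|\le\|g\|_1$ and $|O|\ge c$ on $Z$. The constant $c$ is independent of $g$.

*Proof.* (i) Apply Cauchy's formula on contours shrinking to $K$, using Fatou's theorem and bounded convergence. There is no contribution from infinity. The density $g$ is a bounded multiple of the boundary value of $br$ on a closed curve, and of its jump on an arc. By (2) and dominated convergence, $\hat g$ is continuous on $A$. Hence the identity also holds on $A\cap K$.

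(ii) Assume $\|g\|_1=1$. It suffices to find a harmonic majorant $u$ of $\log^+|\hat g|$ on $\Omega$ with $u\le C$ on $Z$. Lemma 4 applied to $-u$ then gives $O$.

We first work locally, following Smirnov. Let $\psi([-1,1])$ be an arc of $K$, with $\psi$ conformal near $[-1,1]$. Near that segment,
$$\hat g(\psi(w))=\int_{-1}^1\frac{g_1(s)\,ds}{w-s}+O(1),\qquad\|g_1\|_1\le C.$$
Split $g_1$ into four nonnegative parts. For each nonzero part $g_2$, the function
$$h(w)=(w+1)\int\frac{g_2(s)\,ds}{w-s}=\int\Big(1+\frac{1+s}{w-s}\Big)g_2(s)\,ds$$
omits $(-\infty,0]$ off the segment. Hence $\log^+|h|\le4|h|^{1/4}\le4\sqrt2\operatorname{Re}h^{1/4}$. Also $\log^+|w+1|^{-1}\le C-\log|w+1|$ near the segment.

For a closed curve, parametrize by the unit circle and use $h=\pm\int\frac{s+w}{s-w}g_2(s)|ds|$, which has positive real part on the relevant side.

So in a collar of each component of $K$, the function $\log^+|\hat g|$ has a harmonic majorant $u_j$. It is bounded on compact subsets of the collar, uniformly in $g$. With fixed cutoffs $\chi_j$ equal to 1 near the components, $W=C+\sum\chi_ju_j$ majorizes $\log^+|\hat g|$ on $\Omega$. Its Laplacian is uniformly bounded and supported in a fixed compact subset of $\Omega$. Adding a uniformly bounded Green potential makes $W$ harmonic, and adding a constant restores the majorization. ∎

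## 3. Proof of Theorem 1

Constants in this section depend only on $A,K,Z$. Put $d=\operatorname{dist}(z,A)$ and $\Lambda=\Lambda_\sigma(z,\varepsilon)$. It suffices to prove the upper bound for $p=1$ and the lower bound for $p=\infty$.

### Step 1. The penalty norm does not matter

Taking infima over $g$ with $\hat g(z)=1$, define
$$\ell=\inf\big(\|b\hat g\|_{L^2(\sigma)}+\sqrt\varepsilon\,\|g\|_1\big),\qquad\Lambda_2=\inf\Big(\int_{A\cap\Omega}|\hat g|^2d\sigma+\varepsilon\|g\|_2^2\Big).$$
Clearly $\ell^2\le C\Lambda_2$. Lemma 5(i) with $r=q/b(z)$ gives $\Lambda_2\le C\Lambda$. Lemma 5(ii) and the test function $q=bO\hat g/(b(z)O(z))$ give $\Lambda\le C\ell^2$. Thus
$$\Lambda\asymp\Lambda_2\asymp\ell^2.\tag{3}$$

Suppose $K\cap A=\emptyset$ and write $g=\bar a$. Then $\int|\hat g|^2d\sigma=\langle\mathcal Pa,a\rangle$ and $\hat g(z)=\langle k_z,a\rangle$. By Cauchy–Schwarz, $\Lambda_2^{-1}=\langle(\mathcal P+\varepsilon)^{-1}k_z,k_z\rangle$. So (1) follows from the first assertion.

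### Step 2. The upper bound

Let $\nu=\tau-\sigma$ and $\phi=f_\tau-f_\sigma$, with $\|\phi\|_{L^1(K)}\le\varepsilon$. Let $R=br=\hat g$ be as in Lemma 5(i). By (2), Fubini's theorem applies and gives
$$\int R\,d\nu=\int_Kg\phi\,|d\zeta|,\qquad\int\frac{R(t)-R(z)}{t-z}\,d\nu(t)=\int_K\frac{g\phi}{\zeta-z}\,|d\zeta|.$$
Both are at most $C\varepsilon\|r\|$ in modulus.

Take $q\in H^\infty(\Omega)$ with $q(z)=1$. The first identity, with $R=b^2qq^\#$, yields
$$\int b^2|q|^2d\tau\le\int b^2|q|^2d\sigma+C\varepsilon\|q\|^2.$$
The second, with $R=b^2q^2$, yields by positivity of $\tau$ and $\sigma$
$$|b(z)|^2|\phi(z)|\le\frac1d\int b^2|q|^2d(\tau+\sigma)+C\varepsilon\|q\|^2.$$
Combine these and use $d\le C$. Taking the infimum over $q$ gives $|\phi(z)|\le C\Lambda/d$.

### Step 3. A dual function

For every $g\in L^1(K)$ we have $\ell|\hat g(z)|\le\|b\hat g\|_{L^2(\sigma)}+\sqrt\varepsilon\|g\|_1$. By the Hahn–Banach theorem there are $v,\varphi$, with $\|v\|_{L^2(\sigma)}\le1$ and $\|\varphi\|_{L^\infty(K)}\le\sqrt\varepsilon$, such that
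$$\ell\,\hat g(z)=\int vb\hat g\,d\sigma+\int_Kg\varphi\,|d\zeta|\qquad\text{for all }g.$$
Therefore
$$\Big|\frac\ell{z-\zeta}-\int\frac{vb\,d\sigma}{t-\zeta}\Big|\le\sqrt\varepsilon\quad\text{a.e. on }K.$$
Multiplying by $z-\zeta$, we see that
$$H_0(\zeta)=\ell-\int vb\,d\sigma+\int\frac{(t-z)vb}{t-\zeta}\,d\sigma$$
satisfies $|H_0|\le C\sqrt\varepsilon$ a.e. on $K$. Also $H_0(z)=\ell$.

Since $K$ is symmetric, one of $(H_0+H_0^\#)/2$ and $(H_0-H_0^\#)/2i$ is a function
$$H(\zeta)=a+\int\frac{u\,d\sigma}{t-\zeta},\qquad a\text{ and }u\text{ real},\quad|u|\le|t-z|\,|bv|,$$
with
$$\|H\|_{L^\infty(K)}\le C\sqrt\varepsilon,\qquad|H(z)|\ge\ell/2.\tag{4}$$
The decay of $b$ gives $u\in L^2(\sigma)$. Put $m(\zeta)=\int u^2(t-\zeta)^{-1}d\sigma$. By (2) and the same decay, there is a constant $M$ such that
$$|m|\le M\ \text{ on }K\cup(\mathbb R\setminus A)\cup\{z\},\qquad|\operatorname{Im}m(z)|\le M|\operatorname{Im}z|\le Md.\tag{5}$$

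### Step 4. Hiding a resonance

Choose $x_*\in A$ with $|z-x_*|\le Cd$ and $\operatorname{dist}(x_*,K\cup(\mathbb R\setminus A))\ge\delta$, where $\delta>0$ is a constant. If $d<\frac12\operatorname{dist}(Z,K\cup\partial A)$, the point of $A$ nearest to $z$ works. Otherwise a fixed interior point of $A$ works. Set
$$\beta=\frac{2M+1}\delta,\qquad\xi=x_*+\frac{\operatorname{Re}m(z)}\beta,\qquad D(\zeta)=\beta(\xi-\zeta)-m(\zeta).$$
By (5),
$$|D|\ge1\ \text{ on }K\cup(\mathbb R\setminus A),\qquad|D(z)|\le Cd.\tag{6}$$
Moreover $\operatorname{Im}D\ne0$ off the real axis.

On $L^2(\sigma)\oplus\mathbb C$ consider the self-adjoint operator and the vector
$$T(X,y)=\Big(tX-\frac{yu}{\sqrt\beta},\ \xi y-\frac1{\sqrt\beta}\int uX\,d\sigma\Big),\qquad\mathbf e=\Big(1,\frac a{\sqrt\beta}\Big).$$
For nonreal $\zeta$, the equation $(T-\zeta)(X,y)=\mathbf e$ has the solution
$$y=\sqrt\beta\,\frac{H(\zeta)}{D(\zeta)},\qquad X=\frac{1+uH(\zeta)/D(\zeta)}{t-\zeta}.$$
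So the spectral measure $\tau$ of $T$ at $\mathbf e$, which is finite and positive, satisfies
$$f_\tau=f_\sigma+H^2/D.$$
By (6) this function is real and analytic on $\mathbb R\setminus A$. Hence $\tau\in\mathcal M(A)$. By (3), (4) and (6),
$$\|f_\tau-f_\sigma\|_{L^\infty(K)}\le C\varepsilon,\qquad|f_\tau(z)-f_\sigma(z)|\ge c\Lambda/d.$$
Replacing $\tau$ by $(1-\theta)\sigma+\theta\tau$, for a small constant $\theta>0$, completes the proof. ∎

## 4. Proof of Theorem 2

We need a substitute for Chebyshev polynomials.

**Lemma 6.** Let $E\subset A$ be finite-band, let $v$ be a real polynomial, and put $V(\zeta)=\int v\,d\mu_\zeta$. For each $N\ge0$ there is $q_N\in H^\infty(\Omega)$ with
$$c\,e^{N\gamma_E+V}-C_v\le|q_N|\le e^{N\gamma_E+V}+C_v\quad\text{on }\Omega\setminus E,$$
$$|q_N|\le2e^v+\delta_N\quad\text{on }E\cap\Omega.$$
Here $\delta_N\le C_v$, $\delta_N\to0$ as $N\to\infty$, and $c>0$ is independent of $v$ and $N$.

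*Proof.* By symmetry, the upper half of $\Omega$ is connected. So $\Omega\setminus E$ is either connected or the union of its upper and lower halves. Apply Lemma 4 to $N\gamma_E+V$. In the second case, apply it in the upper half and reflect.

We obtain $\Phi$ analytic on $\Omega\setminus E$ with $c\le|\Phi|e^{-N\gamma_E-V}\le1$. On both sides of each component $E_j$ of $E$, it has modulus $a_je^v$ for a constant $a_j\in[c,1]$. By the reflection principle, its boundary values $\Phi_\pm$ are continuous in the interior of $E_j$.

Take smooth cutoffs $\chi_j$ with disjoint compact supports, equal to 1 near $E_j$. Put
$$\chi(\zeta)=\sum_ja_j^2\chi_j(\zeta)e^{2v(\zeta)},\qquad Q=\Phi+\chi/\Phi^\#.$$
On $E$ we have $\chi=|\Phi_\pm|^2$, so both boundary values of $Q$ equal $\Phi_++\Phi_-$. Since $Q$ is bounded, it is analytic across $E\cap\Omega$, endpoints included.

The function $\bar\partial Q=\bar\partial\chi/\Phi^\#$ has fixed bounded support and modulus at most $C_ve^{-N\gamma_E}$. It therefore tends to zero in $L^3$ of area measure. By Hölder's inequality,
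$$R_N(\zeta)=\frac1\pi\iint_\Omega\frac{\bar\partial Q(\eta)}{\zeta-\eta}\,d^2\eta$$
is bounded by $C_v$ and tends to zero uniformly. Take $q_N=Q-R_N$. ∎

By Theorem 1 it suffices to prove Theorem 2 with $\Lambda$ in place of $U$. Note that $\Lambda\ge\varepsilon$ always.

**(a)** Put $\rho=d\sigma/d\mu_z$. If $q(z)=1$, subharmonicity gives
$$0\le\gamma\log\|q\|^2+\int\log|q|^2d\mu_z.\tag{7}$$
Since $\gamma+\mu_z(E)=1$, Jensen's inequality gives
$$\log(S\varepsilon^\gamma)\le\gamma\log(\varepsilon\|q\|^2)+\int\log(|q|^2\rho)\,d\mu_z\le\log\Big(\varepsilon\|q\|^2+\int_{E\cap\Omega}|q|^2d\sigma\Big).$$
Thus $\Lambda\ge S\varepsilon^\gamma$.

For the upper bounds take $N=\frac12\log(1/\varepsilon)$ and the test function $q_N/q_N(z)$. With $v=0$ this gives $\Lambda\le C\varepsilon^\gamma$ for $\varepsilon$ below a fixed threshold. Above the threshold use $q=1$.

For a general polynomial $v$ we have $N\gamma_E+V\le\max(N,\max_Ev)$. Therefore
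$$\limsup_{\varepsilon\to0}\varepsilon^{-\gamma}\Lambda\le C\Big(1+\int e^{2v}d\sigma\Big)\exp\Big(-2\int v\,d\mu_z\Big),$$
with $C$ independent of $v$. By bounded approximation $(\sigma+\mu_z)$-a.e., this extends to bounded Borel functions $v$.

Let $2v$ be $-\log\rho$ truncated to $[-n,n]$, redefined as $-n$ on a $\mu_z$-null set carrying the singular part of $\sigma$. Then $\int e^{2v}d\sigma\le1+e^{-n}$, and the exponential factor tends to $S$ as $n\to\infty$. This proves (a).

**(b)** In the first case, the upper bound is in (a). For the lower bound, let $E_\delta=\{\rho\ge\delta\}$ with $\delta<1$, and bound $|q|$ by $\|q\|$ outside $E_\delta$ in (7). The same use of Jensen's inequality gives $\Lambda\ge\delta\,\varepsilon^{1-\mu_z(E_\delta)}$. Finally $\mu_z(E_\delta)\to1-\gamma$ as $\delta\to0$.

For compact $E\subset\Omega$, apply (a) to the sets $E_n=\{t\in A:\operatorname{dist}(t,E)\le1/n\}$. Since $\gamma_{E_n}(z)\uparrow\gamma$, we get $\Lambda\le\varepsilon^{\gamma-o(1)}$. With $\Lambda\ge\varepsilon$, this settles the second case.

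In the third case, choose $q$ that attains $\Lambda$ within a factor 2. By the Bernstein–Walsh theorem, polynomials of degree $n$ approximate $q$ on $E$ within $C\theta^n\|q\|$, for a fixed $\theta<1$. Take $n\asymp\log(1/\varepsilon)$ with $\theta^n\le\sqrt\varepsilon$. The error is then at most $C\sqrt\Lambda$, so the Bernstein–Markov property gives $\max_E|q|^2\le\varepsilon^{-o(1)}\Lambda$. Insert this and $\|q\|^2\le2\Lambda/\varepsilon$ into (7) to get $\Lambda\ge\varepsilon^{\gamma+o(1)}$.

**(c)** If the support is finite, use one fixed $q$ vanishing on it. Conversely, if $\Lambda=O(\varepsilon)$, near-minimizers are uniformly bounded and tend to zero in $L^2(\sigma)$. A normal limit has $q(z)=1$ and vanishes on $\operatorname{supp}\sigma$. That set is compact in $\Omega$, so it is finite.

**(d)** For fixed $\varepsilon$, the infimum may be restricted to $\|q\|^2\le1+1/\varepsilon$. This family is compact in $C(E)$, so $\Lambda$ is weak-* continuous in $\sigma$. Hence, for each $n$, both conditions
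$$\Lambda<\varepsilon^{1-1/n}\text{ for some }\varepsilon<1/n,\qquad\Lambda>\varepsilon^{\gamma+1/n}\text{ for some }\varepsilon<1/n$$
define open sets. The first contains all finitely supported measures, and the second contains all measures with $S>0$. So both are dense. Intersect over $n$ and use $\varepsilon\le\Lambda\le C\varepsilon^\gamma$. ∎

## 5. Proof of Theorem 3

Fix an interior point $x$ of $E$ that is a Lebesgue point of $\log\sigma'$, and at which $f_\sigma$ has a finite nontangential limit $f_0$ with $\alpha:=\operatorname{Im}f_0=\pi\sigma'(x)>0$. Almost every $x\in E$ qualifies. By reflection and Hopf's lemma, $\kappa$ exists and is positive. Put $L=\log(1/\varepsilon)$.

### Every limit point lies in the disc

Take $q_N$ from Lemma 6 with $v=0$ and $N=L/2$, and set
$$q(\zeta)=\frac{q_N(\zeta)-q_N(x)}{\zeta-x}.$$
The function $q_N$ is bounded, uniformly in $\varepsilon$, on $E\cap\Omega$ and on the disc $|\zeta-x|\le1/L$. The maximum principle therefore gives $\varepsilon\|q\|^2\le C$ and
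$$\int_{E\cap\Omega}|q|^2d\sigma\le C\int\frac{d\sigma(t)}{(t-x)^2+L^{-2}}=CL\operatorname{Im}f_\sigma(x+i/L)\le CL.$$
There is $y_0$ such that, for each fixed $y\ge y_0$ and all small $\varepsilon$, we have $|q(x+iy/L)|\ge cLy^{-1}e^{\kappa y/2}$. Apply Theorem 1 with $Z$ a small disc about $x$. It gives
$$\limsup_{\varepsilon\to0}U_\sigma(x+iy/L,\varepsilon)\le Cye^{-\kappa y}\qquad(y\ge y_0).\tag{8}$$

Let $\varepsilon_n\to0$, and let $\tau_n$ be admissible at level $\varepsilon_n$. The functions $G_n(w)=f_{\tau_n}(x+w/L_n)$ have nonnegative imaginary part in the upper half-plane. By (8) they are bounded at $iy_0$. So a subsequence converges locally uniformly to an analytic function $G$.

The function $s=(G-f_0)/(G-\bar f_0)$ satisfies $|s|\le1$, and $|s(iy)|\le Cye^{-\kappa y}$ for $y\ge y_0$. Fix $0<\kappa_1<\kappa$. The Phragmén–Lindelöf principle in the two quadrants shows that $s(w)e^{-i\kappa_1w}$ is bounded. In the half-plane it then shows that the bound is 1. Letting $\kappa_1\uparrow\kappa$ gives $|s(w_0)|\le e^{-\kappa Y}$.

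Thus every sequence of admissible values $f_{\tau_n}(z_{\varepsilon_n})$ has a subsequence converging to a point of the stated disc.

### Every point of the disc is approached

Put $M(s)=2is/(1-s)$. The disc is $\{f_0+\alpha M(s):|s|\le e^{-\kappa Y}\}$. By compactness it suffices to approach $f_0+\alpha M(s_*)$ for each fixed $s_*$ with $|s_*|<e^{-\kappa Y}$.

*Trimming the spectrum.* Shorten each interval of $E$ slightly at both ends. This gives a set $E'\subset\Omega$ with $x$ in its interior. By Fubini's theorem, almost every choice of the new endpoints gives
$$\int_{E'}|\log\sigma'(t)|\operatorname{dist}(t,\partial E')^{-1/2}dt<\infty.\tag{9}$$
As the trimming shrinks, $\gamma_{E'}\downarrow\gamma_E$. By reflection, the corresponding normal derivative $\kappa'$ at $x$ tends to $\kappa$. So we can fix $E'$, $r<1$ and a small $\delta>0$ with
$$|s_*|<r\varrho,\qquad\varrho:=e^{-\kappa'Y/(1-2\delta)}.$$
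We also arrange that $\Gamma=\{\gamma_{E'}=1-\delta\}$ is smooth and avoids $\infty$. Let $I$ be the component of $E'$ containing $x$.

*A factor that is small on the data set.* Apply Lemma 4 on $\Omega\setminus E'$ to $-L\gamma_{E'}/(1-2\delta)$, with $B_0=I$. The correction terms vanish on $I$. So the resulting function $s_0$ satisfies
$$|s_0|\le1,\qquad\max_\Gamma|s_0|=o(\varepsilon),\qquad|s_0(z_\varepsilon)|\to\varrho.$$
Orient $\Gamma$ as the boundary of the neighbourhood $\{\gamma_{E'}<1-\delta\}$ of $E'$, and put
$$R(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{s_0(w)\,dw}{w-\zeta}.$$
Define $s_1=s_0-R$ in that neighbourhood and $s_1=-R$ outside it. The jumps cancel, so $s_1$ is analytic on $\hat{\mathbb C}\setminus E'$. Since $R=o(\varepsilon)$ on $K$ and near $E'$, the maximum principle gives
$$\sup|s_1|\le1+o(1),\qquad\max_K|s_1|=o(\varepsilon),\qquad|s_1(z_\varepsilon)|\to\varrho.$$

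*A factor that protects positivity.* Put $\rho(t)=\sigma'(t)/\sigma'(x)$ and fix a small $\eta>0$. Let $u\le0$ solve the Dirichlet problem on $\hat{\mathbb C}\setminus E'$ with these data on the two sides of $E'$:

* $0$ on the upper side, where $\rho\ge1-\eta$;
* $\log(\eta\min(1,\rho))$ on the rest of the upper side, and on the whole lower side.

The data are integrable for harmonic measure by (9). The upper data are at most $C_\eta|\log\rho|$ in modulus, so they have Lebesgue value 0 at $x$. The lower data have Lebesgue value $\log\eta$. By Fatou's theorem, $u(z_\varepsilon)\to0$ and $u(\bar z_\varepsilon)\to\log\eta$.

Apply Lemma 4 to $u$, with $B_0=I$. Multiply the result by a conformal map of $\hat{\mathbb C}\setminus I$ onto the unit disc that vanishes at $\infty$. This gives $F$, analytic off $E'$, with
$$|F|\le e^u,\qquad F(\infty)=0,\qquad|F(z_\varepsilon)|\to1.$$

*The competitor.* Put $s=a_\varepsilon s_1F$, choosing the constant $a_\varepsilon$ so that $s(z_\varepsilon)=s_*$. For small $\varepsilon$ we have $|s|\le r|F|$. Define
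$$\phi=\alpha\big(M\circ s+(M\circ s)^\#\big).$$
This function is bounded and analytic off $E'$, vanishes at $\infty$, and equals $\phi^\#$. It is therefore the Stieltjes transform of the real density $\pi^{-1}\operatorname{Im}\phi(t+i0)$ on $E'$.

For $|s|\le r$ we have $\operatorname{Im}M(s)\ge-2r/(1+r)>-1$ and $|M(s)|\le2|s|/(1-r)$. Take $\eta$ small in terms of $r$. Then, almost everywhere on $E'$,
$$\frac{\operatorname{Im}\phi(t+i0)}\alpha\ge\begin{cases}-\dfrac{2r}{1+r}-\dfrac{2\eta}{1-r}\ge-(1-\eta)\ge-\rho&\text{if }\rho\ge1-\eta,\\[2ex]-\dfrac{4\eta\rho}{1-r}\ge-\rho&\text{if }\rho<1-\eta.\end{cases}$$
Since $\alpha\rho=\pi\sigma'$, it follows that $f_\sigma+\phi=f_\tau$ with $\tau\in\mathcal M(A)$. This measure is admissible, because $\max_K|\phi|=o(\varepsilon)$. Finally,
$$\limsup_{\varepsilon\to0}|f_\tau(z_\varepsilon)-f_0-\alpha M(s_*)|\le\frac{2\alpha\eta}{1-r}.$$
Letting $\eta\to0$ completes the proof. ∎

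## 6. Applications

### The Grabovsky–Hovsepyan conjecture

Fix $h>0$ and $\omega_0>1$. The class $\mathcal K_h$ of [GH] consists of the functions
$$f(\omega)=\int_0^\infty\frac{d\nu(\lambda)}{\lambda-(\omega+ih)^2},$$
with $\nu$ finite, positive and nonzero. Put $\|f\|_*=\int(1+\lambda)^{-1}d\nu$. The worst-case error $\Delta_{\omega_0,h}(\varepsilon)$ is the supremum of $|f(\omega_0)-g(\omega_0)|$ over $f,g\in\mathcal K_h$ with $\max(\|f\|_*,\|g\|_*)=1$ and $\|f-g\|_{L^2(0,1)}\le\varepsilon$.

**Corollary 7.** For every $h>0$ and $\omega_0>1$, we have $\Delta_{\omega_0,h}(\varepsilon)\asymp\varepsilon^\gamma$ as $\varepsilon\to0$. Here $\gamma$ is the harmonic measure of $[-1,1]$ at $\omega_0$ in $\{\operatorname{Im}\omega>-h\}\setminus[-1,1]$.

This is the exponent of the conformal test function in [GH], where it was regarded as an upper bound, accurate for $h\ge0.6$. It is exact for all $h$.

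*Proof.* Choose $a>0$ with $a\ne h^2$. Substitute $t=(\lambda+a)^{-1}$ and $\zeta=((\omega+ih)^2+a)^{-1}$. Then
$$f(\omega)=-\zeta f_\sigma(\zeta),\tag{10}$$
where $\sigma$ is the image of $(\lambda+a)^{-1}d\nu$ on $A=[0,1/a]$. In particular $\sigma(A)\asymp\|f\|_*$.

The map $\omega\mapsto\zeta$ sends $\{\operatorname{Im}\omega>-h\}$ conformally onto $\hat{\mathbb C}\setminus A$. It sends $[-1,1]$ onto a symmetric analytic arc $K$, and $\omega_0$ to a point $z$ with $\gamma_A(z)=\gamma$. By symmetry, the two data norms are equivalent. Theorem 2(a) with $E=A$ gives the upper bound.

For the lower bound take $\sigma=\mu_z/\mu_z(A)$, for which $S>0$. Theorem 2(a) supplies an admissible $\tau$ with $|f_\tau(z)-f_\sigma(z)|\ge c\varepsilon^\gamma$. Its mass is bounded, because $|\operatorname{Im}f_\tau|\ge c\,\tau(A)$ on a compact nonreal subarc of $K$.

Push both measures forward by $t\mapsto\max(t,\delta)$. They then correspond to finite measures $\nu$. Their transforms on $K\cup\{z\}$ change arbitrarily little as $\delta\to0$. Normalizing gives $\Delta_{\omega_0,h}(C\varepsilon)\ge c\varepsilon^\gamma$. ∎

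### Positive least squares adapts to the unknown spectrum

**Corollary 8.** Let the data lie within $\varepsilon$ of $f_\sigma$ in $L^2(K)$. Let $\tau\in\mathcal M(A)$ fit them at least as well as $\sigma$ does. Then, for $z\in Z\setminus A$,
$$|f_\tau(z)-f_\sigma(z)|\le C\,\frac{\Lambda_\sigma(z,\varepsilon)}{\operatorname{dist}(z,A)},\qquad\Lambda_\tau(z,\varepsilon)\asymp\Lambda_\sigma(z,\varepsilon).$$
At fixed $z$, no method can guarantee a smaller order of error for all measures within $\varepsilon$ of the data $f_\sigma|_K$. This remains true if the method is told a finite-band set $E\subset A$ that supports the measure.

*Proof.* We have $\|f_\tau-f_\sigma\|_2\le2\varepsilon$, and $\Lambda(z,k\varepsilon)\le k\Lambda(z,\varepsilon)$ for $k\ge1$. So Theorem 1 gives the first bound. The triangle inequality gives $U_\sigma(z,\varepsilon)\le2U_\tau(z,3\varepsilon)$, and the same with $\sigma,\tau$ exchanged. This gives the second.

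For the last claim apply Theorem 1 with $A=E$, which does not change $\Lambda_\sigma$. It yields a second measure on $E$, compatible with the same data, whose transform differs at $z$ by at least $c\Lambda_\sigma$. ∎

Thus the least squares extrapolant of [GH] attains the rate set by the true spectrum without knowing it. The order of its error can be computed from the fit by (1).

### Kramers–Kronig extrapolation from passivity alone

The theorems also cover $h=0$, where no relaxation time is assumed. Suppose two spectral measures differ on the band $\lambda\in[0,1]$ by an absolutely continuous measure. Suppose also that the boundary values of their transforms differ by at most $\varepsilon$ in $L^2([0,1],d\lambda)$.

Taking imaginary parts shows that the in-band densities differ by $O(\varepsilon)$ in $L^2$. Since the Hilbert transform is bounded, this part contributes $O(\varepsilon)$ to the data. It also contributes $O(\varepsilon)$ at points away from the band. Subtracting it leaves our problem, with $K$ and $A$ the images of $[0,1]$ and $[1,\infty]$ under the substitution in (10). These sets share an endpoint, which our assumptions permit.

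Suppose the spectral density has a locally integrable logarithm above the band. In the $\omega$-plane, $\pi\gamma$ is then the angle subtended by $[-1,1]$. Its normal derivative gives $\kappa=2/(\pi(\omega^2-1))$. By Theorem 3, for almost every $\omega>1$, the absorption $\operatorname{Im}f$ at $\omega+iY/\log(1/\varepsilon)$ is asymptotically determined up to exactly the factor
$$\coth\frac{Y}{\pi(\omega^2-1)}$$
in either direction.

### Noisy moments

Let $K$ be the unit circle and $A\subset[-1,1]$. The $L^2(K)$ error is then the $\ell^2$ error in the moments $m_k=\int t^kd\sigma$, and Theorems 1–3 apply in the unit disc. For $A\subset(-1,1)$, the quantity $\Lambda_2$ in (3) is the Christoffel function of the regularized Hankel matrix $(m_{j+k}+\varepsilon\delta_{jk})_{j,k\ge0}$. For this noise model, the theorems give the size of positivity bounds of the kind computed in [L, AFJOS, MT].
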